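\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RT}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Solitary waves with higher-order dispersion]{Stable solitary waves in the Lugiato--Lefever equation with higher-order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

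\begin{abstract}
We prove that the Lugiato--Lefever equation with fourth-order dispersion has asymptotically orbitally stable solitary waves in one, two and three space dimensions for every sufficiently large detuning. In one dimension the same holds for dispersion of any even order. Dispersion terms of lower order are arbitrary. The waves bifurcate from ground states of a higher-order nonlinear Schr\"odinger equation, for which neither a formula nor a maximum principle is available. We show that these ground states are nondegenerate, and that the ground state of $\Delta^2\phi+\phi=|\phi|^2\phi$ on $\R^n$, $n\le3$, is unique up to symmetries. The proofs combine the sharp Hausdorff--Young inequality, a trace bound, Lyapunov--Schmidt reduction and the Hamiltonian structure of the linearization.
\end{abstract}

\maketitle

\section{Introduction}

The shape and bandwidth of an optical soliton are determined by the dispersion of the medium. Dispersion can be engineered so that its quadratic part is negligible, and solitons supported by dispersion of order four and higher have been observed \cite{Blanco,Runge}. In a driven Kerr cavity such pulses are modeled by the Lugiato--Lefever equation (LLE)
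\begin{equation}\label{LLE}
\iu u_t=P(D)u+(\zeta-\iu)u-|u|^2u+\iu f,\qquad (x,t)\in\R^n\times\R .
\end{equation}
Here $\zeta>0$ is the detuning, $f>0$ is the pump amplitude and $D=-\iu\nabla$. The dispersion relation $P$ is a real polynomial with $P(0)=0$ and principal part $a|\xi|^{2k}$, $a>0$. The classical model \cite{LL} has $k=1$. Ring resonators correspond to $n=1$, and fourth-order terms with $n=2$ occur in cavities with nearly compensated diffraction \cite{Gelens}.

For $k=n=1$, stable periodic waves were constructed in \cite{HSS}, and Bengel \cite{Bengel} proved the stability of solitary waves that bifurcate from the soliton of the nonlinear Schr\"odinger equation (NLS). These results were extended to soliton-based frequency combs in \cite{BdR1} and to periodic forcing in \cite{BdR2}. For $k\ge2$, stable solitons have been found by variational approximation and numerical computation \cite{Taheri,Parra,Quartic}. We are not aware of a proof that they exist and are stable.

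The obstacle lies in the conservative limit
\begin{equation}\label{NLS}
(-\Delta)^k\phi+\phi=|\phi|^2\phi .
\end{equation}
A bifurcation argument requires the kernel and the Morse index of the linearization about $\phi$. For $k\le1$ these follow from oscillation theory \cite{Kwong,FL,FLS}. Positivity arguments also cover some fourth-order equations on the line in which the operator is a product of two positive second-order operators \cite{AT,NP,BCSN}. None of this applies to \eqref{NLS} with $k\geq 2$, whose Green's function changes sign. Ground states are known to be radial \cite{LS}, and they have been studied numerically \cite{FIP,Tam}. To our knowledge their uniqueness and nondegeneracy have remained open, even for $\phi''''+\phi=\phi^3$. Spectral information of this kind is taken as a hypothesis in \cite{PA}.

Throughout the paper we assume that
\begin{equation}\label{H}
n=1,\ k\ge2,\qquad\text{or}\qquad n\in\{2,3\},\ k=2 .
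\end{equation}
For $k=2$ these are all the dimensions in which the cubic nonlinearity is mass-subcritical. We put $f=F\sqrt\zeta$ and replace $u(x,t)$ by $\sqrt\zeta\,u((\zeta/a)^{1/2k}x,\zeta t)$. Then \eqref{LLE} becomes
\begin{equation}\label{LLEs}
\iu u_t=(-\Delta)^ku+p_\eta(D)u+u-|u|^2u+\iu\eps(F-u),\qquad
p_\eta(\xi)=\sum_{1\le|\alpha|<2k}\eta_\alpha\xi^\alpha,
\end{equation}
with $\eps=1/\zeta$ and real coefficients $\eta_\alpha=\mathcal O(\zeta^{|\alpha|/2k-1})$. Large detuning thus means that $\eps$ and $\eta$ are small, and we treat them as independent parameters.

Theorem~\ref{thm:gs} establishes nondegeneracy of the ground states of \eqref{NLS}, and uniqueness for $k=2$. Theorem~\ref{thm:ex} continues them to solitary waves of \eqref{LLEs}. Theorems~\ref{thm:spec} and~\ref{thm:nl} decide the stability of these waves.

\begin{Remark}
The plan of the stability analysis is due to Bengel \cite{Bengel}. His key observation is that the damping only shifts a Hamiltonian operator by $-\eps$. Counting the negative directions of the energy then shows that an instability can only come from the eigenvalues generated by the symmetries of NLS. In place of the index theorem and resolvent estimates used there, we apply Weinstein's coercivity argument \cite{Weinstein}, which also gives the decay of the semigroup.
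\end{Remark}

\begin{Remark}
It is known that the inequalities of Hausdorff--Young and H\"older give nearly optimal Sobolev constants, see for instance \cite{MP}. The new point in Theorem~\ref{thm:gs} is that this near-optimality rules out both a degenerate minimizer and a second minimizer.
\end{Remark}

\subsection{Main results}

We write $\hat u(\xi)=\int\eu^{-\iu x\cdot\xi}u\,dx$ and $d\mu=(2\pi)^{-n}d\xi$, and we set
$$
m(\xi)=1+|\xi|^{2k},\qquad Q(u)=\int m|\hat u|^2d\mu,\qquad
N=\inf_{u\in H^k(\R^n,\C)\setminus\{0\}}\frac{Q(u)^2}{\|u\|_4^4}.
$$
The infimum is attained \cite{BFV}. A \emph{ground state} is a minimizer normalized by $Q(\phi)=\|\phi\|_4^4=N$. Equivalently, it is a nonzero solution of \eqref{NLS} of least action.

\begin{Theorem}\label{thm:gs}
Assume \eqref{H}. After a translation and a constant change of phase, every ground state is a real radial Schwartz function $\phi$ with $\hat\phi>0$. For such a $\phi$, the operators $L_+=m(D)-3\phi^2$ and $L_-=m(D)-\phi^2$ have the following properties.
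\begin{enumerate}[(i)]
\item $L_-\ge0$ and $\Ker L_-=\Span\{\phi\}$.
\item $L_+$ has exactly one negative eigenvalue, counted with multiplicity, and $\Ker L_+=\Span\{\partial_1\phi,\dots,\partial_n\phi\}$.
\end{enumerate}
If $k=2$, then there is exactly one such $\phi$.
\end{Theorem}

Fix a ground state $\phi$ as in Theorem~\ref{thm:gs} and put
$$
M=\int\phi^2dx,\qquad I=\int\phi\,dx=\hat\phi(0)>0,\qquad F_*=M/I .
$$
Odd terms in the dispersion make a pulse drift, so we look for solutions $u(x-ct)$ of \eqref{LLEs}. Their profiles satisfy
\begin{equation}\label{stat}
\Lambda u-|u|^2u+\iu\eps(F-u)=0,\qquad \Lambda=m(D)+p_\eta(D)-c\cdot D .
\end{equation}

\begin{Theorem}\label{thm:ex}
Let $F>F_*$ and let $\theta_0$ satisfy $F\cos\theta_0=F_*$. For $(\eps,\eta)$ near zero, equation \eqref{stat} has a solution
$$
u=u_\infty+\eu^{\iu\theta}v\in\C+H^{2k}(\R^n)
$$
with velocity $c\in\R^n$. The quantities $(u_\infty,\theta,c,v)$ are real-analytic in $(\eps,\eta)$ and equal $(0,\theta_0,0,\phi)$ at the origin. If $p_\eta$ is even, then $c=0$.
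\end{Theorem}

We regard $L^2=L^2(\R^n,\C)$ as a real Hilbert space with scalar product $\langle v,w\rangle=\RT\int v\bar w\,dx$. Spectra always refer to its complexification. Let $U=\eu^{-\iu\theta}u$. Linearizing \eqref{LLEs} in the co-moving frame about $u$, in the direction $\eu^{\iu\theta}w$, gives
\begin{equation}\label{lin}
w_t=(\cL-\eps)w,\qquad \cL=JL,\qquad J=-\iu,\qquad Lw=\Lambda w-2|U|^2w-U^2\bar w .
\end{equation}
The operator $J$ is skew-adjoint, and $L$ is self-adjoint with domain $H^{2k}$.

\begin{Definition}
The wave $u$ is \emph{spectrally stable} if $\sigma(\cL-\eps)\subset\{\RT\lambda\le0\}$, and \emph{spectrally unstable} otherwise.
\end{Definition}

\begin{Theorem}\label{thm:spec}
Let $u$ be the wave of Theorem~\ref{thm:ex}, with $\eps>0$ and $|\eta|$ sufficiently small. There is a real number
\begin{equation}\label{nu}
\nu=-\eps\Big(\frac{4k}{2k-n}\tan\theta_0+\mathcal O(\eps+|\eta|)\Big)
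\end{equation}
such that $-\eps\pm\sqrt\nu$ are simple eigenvalues of $\cL-\eps$. The points $0$ and $-2\eps$ are semisimple eigenvalues of multiplicity $n$, and the remaining spectrum lies on the line $\RT\lambda=-\eps$. In particular:
\begin{enumerate}[(i)]
\item if $\sin\theta_0<0$, then $u$ is spectrally unstable;
\item if $\sin\theta_0>0$, then $u$ is spectrally stable.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:nl}
In case (ii) of Theorem~\ref{thm:spec}, let $0<\gamma<\eps$. There are $\delta,C>0$ with the following property. If $\|w_0\|_{H^k}<\delta$, then the mild solution $\tilde u$ of \eqref{LLEs} with $\tilde u(0)=u+w_0$ exists in $u_\infty+C([0,\infty),H^k)$, and there is $x_\infty\in\R^n$ such that
$$
\|\tilde u(t)-u(\cdot-ct-x_\infty)\|_{H^k}\le C\eu^{-\gamma t}\|w_0\|_{H^k}\qquad\text{for }t\ge0 .
$$
\end{Theorem}

Undoing the scaling gives the result announced in the abstract.

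\begin{Corollary}
Let $P$ be as in \eqref{LLE}, assume \eqref{H}, and let $F>F_*$. For every sufficiently large $\zeta$, equation \eqref{LLE} with $f=F\sqrt\zeta$ has an asymptotically orbitally stable solitary wave and a spectrally unstable one. Both are stationary if $P$ is even.
\end{Corollary}

\begin{Remark}
For $k=n=1$, formula \eqref{nu} reduces to the one found in \cite{Bengel}. We do not prove uniqueness of the ground state for $k\ge3$, and we make no claim when both $n\ge2$ and $k\ge3$.
\end{Remark}

\subsection{Outline of the paper}
Section~\ref{sec:gs} contains the proof of Theorem~\ref{thm:gs} and does not involve the LLE. The solitary waves are constructed in Section~\ref{sec:ex}. Their spectral and nonlinear stability is the subject of Section~\ref{sec:stab}.

\section{Ground states of the higher-order NLS}\label{sec:gs}

In this section we prove Theorem~\ref{thm:gs}. We write $g=1/m$, and convolutions in $\xi$ are taken with respect to $\mu$. Since $k>n/2$, the space $H^k$ is an algebra of continuous functions that vanish at infinity.

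\subsection{Symmetry and reduction to radial functions}

The first lemma is due to Lenzmann and Sok \cite{LS}. We include the short argument.

\begin{Lemma}\label{lem:sym}
Every ground state $\phi$ is smooth and decays exponentially together with all its derivatives. After a translation and a change of phase, $\hat\phi$ is positive, radial and nonincreasing in $|\xi|$.
\end{Lemma}

\begin{proof}
Iterating \eqref{NLS} gives $\phi\in H^s$ for all $s$. We have $\phi=G*(|\phi|^2\phi)$ with $\hat G=g$. Partial fractions in $|\xi|^2$ show that $\eu^{\delta|x|}G\in L^1$ for some $\delta>0$. Let $\rho_R=\eu^{\delta\min(|x|,R)}$. Since $\phi$ vanishes at infinity,
$$
\|\rho_R\phi\|_\infty\le C\|\rho_R|\phi|^3\|_\infty\le C'+\tfrac12\|\rho_R\phi\|_\infty
$$
uniformly in $R$. So $\phi$ decays exponentially, and by interpolation so do its derivatives.

Let $h=|\hat\phi|$ and let $h^*$ be its symmetric decreasing rearrangement. Let $u_1,u_2$ have Fourier transforms $h,h^*$. The identity $\|u\|_4^4=\int|\hat u*\hat u|^2d\mu$ and Riesz's rearrangement inequality \cite[Theorem~3.7]{LiebLoss} give $\|\phi\|_4\le\|u_1\|_4\le\|u_2\|_4$. Also $Q(\phi)=Q(u_1)\ge Q(u_2)$, and the inequality is strict unless $h=h^*$, because $m$ is strictly increasing in $|\xi|$. By minimality, $h=h^*$ and $u_1$ is a ground state. Hence $mh=h*h*h$, which is impossible if $h$ has compact support. Thus $h>0$ everywhere.

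Finally, $\|\phi\|_4=\|u_1\|_4$ forces $|\hat\phi*\hat\phi|=h*h$. The continuous function $e=\hat\phi/h$ therefore satisfies $e(\xi')e(\xi-\xi')=e(0)e(\xi)$. It follows that $e(\xi)=e(0)\eu^{\iu x_0\cdot\xi}$ for some $x_0\in\R^n$.
\end{proof}

From now on ground states are normalized as in Lemma~\ref{lem:sym}, so they are real and radial. Equip $H^k(\R^n,\R)$ with the scalar product $Q(\cdot,\cdot)$. The Birman--Schwinger operator $K=m(D)^{-1}\phi^2$ is compact, self-adjoint and nonnegative on this space. It satisfies
$$
K\phi=\phi,\qquad K\partial_j\phi=\tfrac13\partial_j\phi,\qquad
L_-=m(D)(1-K),\qquad L_+=m(D)(1-3K).
$$
Put $\Phi(v)=\|v\|_4^4/N$, so that $\Phi(v)\le1$ whenever $Q(v)=N$. If $Q(v)=N$ and $Q(v,\phi)=\int\phi^3v\,dx=0$, then
\begin{equation}\label{circle}
\Phi(\phi\cos\tau+v\sin\tau)=\cos^4\tau+6b_2\cos^2\tau\sin^2\tau+4b_3\cos\tau\sin^3\tau+b_4\sin^4\tau,
\end{equation}
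where $b_j=N^{-1}\int\phi^{4-j}v^jdx$. Letting $\tau\to0$ gives $b_2\le1/3$. Thus $K\le1/3$ on the $Q$-orthogonal complement of $\phi$. This proves (i) and shows that $L_+$ has exactly one negative eigenvalue.

We next reduce the study of $\Ker L_+$ to radial functions. We use a Perron--Frobenius argument in Fourier space, in the spirit of Albert \cite{Albert}.

\begin{Lemma}\label{lem:odd}
If $v\in\Ker L_+$ and $Q(v,\partial_j\phi)=0$ for all $j$, then $v$ is radial.
\end{Lemma}

\begin{proof}
The function $V=\hat\phi*\hat\phi$ is positive, radial and nonincreasing, and it tends to zero. It is real-analytic because $\phi^2$ decays exponentially. Hence it is strictly decreasing in $|\xi|$.

Let $e$ be a unit vector, let $R$ be the reflection in $e^\perp$, and put $w=v-v\circ R$. Then $w\in\Ker L_+$ is odd under $R$, and $Q(w,\partial_e\phi)=0$. On the half-space $\Omega=\{\xi\cdot e>0\}$ we have
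$$
m(\xi)\hat w(\xi)=3\int_\Omega W(\xi,\xi')\hat w(\xi')\,d\mu(\xi'),\qquad W(\xi,\xi')=V(\xi-\xi')-V(\xi-R\xi').
$$
The kernel $W$ is symmetric and positive. The positive function $y=(\xi\cdot e)\hat\phi$ solves the same equation, and $\int_\Omega m\hat wy\,d\mu=0$. If $w\ne0$, then $\hat w$ does not have constant phase on $\Omega$, so $m|\hat w|<3\int_\Omega W|\hat w|\,d\mu$ pointwise. Integrating against $y$ gives the same number on both sides, a contradiction. Thus $v$ is invariant under every reflection.
\end{proof}

We also record two consequences of the scaling $u\mapsto\lambda^{n/2}u(\lambda\,\cdot)$. The quotient defining $N$ is stationary at $\lambda=1$ for $u=\phi$, which gives
\begin{equation}\label{mass}
M=\frac{4k-n}{4k}\,N .
\end{equation}
For a trial function with $\|u\|_2=1$ and $B=\int|\xi|^{2k}|\hat u|^2d\mu$, the choice $\lambda^{2k}B=n/(4k-n)$ gives
\begin{equation}\label{trial}
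N\le\frac1{\|u\|_4^4}\Big(\frac{(4k-n)B}{n}\Big)^{n/2k}\Big(\frac{4k}{4k-n}\Big)^2 .
\end{equation}
The \emph{Gaussian trial function} is the one for which $\hat u>0$ and $\hat u^2d\mu$ is the standard normal distribution. It has $\|u\|_4^{-4}=\pi^{n/2}$ and $B=n(n+2)\cdots(n+2k-2)$.

\subsection{Fourth-order dispersion}

Let $k=2$ and $n\le3$. The Babenko--Beckner inequality \cite{Beckner} states that
$$
\|v\|_4^4\le\Big(\frac4{3\sqrt3}\Big)^n\Big(\int|\hat v|^{4/3}d\mu\Big)^3 .
$$
In this subsection $\|\cdot\|$ is the norm of $L^2(\mu)$. We define
$$
\tilde v=\sqrt{m/N}\,\hat v,\qquad r=\frac g{\|g\|},\qquad \Psi(p)=\int|p|^{4/3}r^{2/3}d\mu .
$$
Then $\|\tilde v\|^2=Q(v)/N$, and the inequality takes the form
\begin{equation}\label{beck}
\Phi(v)\le\kappa\,\Psi(\tilde v)^3,\qquad \kappa=\Big(\frac4{3\sqrt3}\Big)^n N\|g\|^2 .
\end{equation}

\begin{Lemma}\label{lem:kappa}
We have $\kappa\le1.023$.
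\end{Lemma}

\begin{proof}
The Gaussian trial function in \eqref{trial} gives
$$
N\le\pi^{n/2}\big((n+2)(8-n)\big)^{n/4}\Big(\frac8{8-n}\Big)^2 .
$$
For $n=1,2,3$ the value of $\|g\|^2$ is $3/(8\sqrt2)$, $1/16$ and $1/(16\sqrt2\,\pi)$. The resulting bounds for $\kappa$ are
\[
\frac{32\sqrt\pi\;21^{1/4}}{49\sqrt6}<1.012,\qquad
\frac{32\sqrt6\,\pi}{243}<1.014,\qquad
\frac{256}{405}\sqrt{\frac{5\pi}6}<1.023 .\qedhere
\]
\end{proof}

By H\"older's inequality, $\Psi(p)\le1$ on the unit sphere, with equality only if $|p|=r$. So \eqref{beck} forces $\Phi$ to fall off as $|\tilde v|$ moves away from $r$. On the other hand, a degenerate minimizer or a pair of minimizers produces a long arc on which $\Phi$ stays close to $1$. We show that these two facts are incompatible. Since $\Psi$ does not see changes of sign, we compare the two ends of the arc by means of the following inequality.

\begin{Lemma}\label{lem:elem}
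For all $p,q\in\R$,
$$
\Big(\tfrac12|p+q|^{4/3}+\tfrac12|p-q|^{4/3}+2|p|^{4/3}\Big)^{3/2}\le3\sqrt3\,p^2+1.26\,q^2 .
$$
\end{Lemma}

\begin{proof}
For $0\le z\le1$ let $\omega(z)=\frac12(1+\sqrt z)^{4/3}+\frac12(1-\sqrt z)^{4/3}$. Its power series in $z$ has the positive coefficients $\binom{4/3}{2j}$, so $\omega$ is convex. Hence
$$
\omega(z)\le1+(2^{1/3}-1)z\le\big(1+(\sqrt2-1)z\big)^{2/3}.
$$
The second inequality holds because its right side is concave and equality holds at $z=0$ and $z=1$.

If $|q|\le|p|$ and $p\ne0$, put $z=q^2/p^2$. By convexity, the left side of the claim is at most
$$
p^2(3+0.26z)^{3/2}\le p^2(3\sqrt3+0.7z).
$$
If $|q|>|p|$, then $X=\frac12|p+q|^{4/3}+\frac12|p-q|^{4/3}=|q|^{4/3}\omega(p^2/q^2)$ satisfies $X^{3/2}\le q^2+(\sqrt2-1)p^2$. Convexity of $s\mapsto s^{3/2}$, with weights $0.63$ and $0.37$, gives
$$
\big(X+2|p|^{4/3}\big)^{3/2}\le\frac{X^{3/2}}{\sqrt{0.63}}+\frac{2^{3/2}p^2}{\sqrt{0.37}}\le1.26\,q^2+(0.522+4.65)\,p^2 .
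$$
Since $5.172<3\sqrt3$, the claim follows.
\end{proof}

\begin{Lemma}\label{lem:arc}
There are no real radial functions $v_0,v_1\in H^2$ with $Q(v_0)=Q(v_1)=N$ and $Q(v_0,v_1)=0$ such that
\begin{equation}\label{arc}
\Phi(v_0\cos\tau+v_1\sin\tau)=1-C(\sin^2\tau-s)^2\qquad\text{for all }\tau\in\R,
\end{equation}
with constants $C\ge0$ and $0\le s\le1-1/\kappa$.
\end{Lemma}

\begin{proof}
Suppose that such functions exist. Taking $\tau=\pi/2$ gives $C\le(1-s)^{-2}$. Taking $\tau=0$ and $\tau=\pm\pi/6$, we obtain
$$
\Phi(v_0)\ge1-(\kappa-1)^2\ge0.9994,\qquad
\Phi\Big(\frac{\sqrt3}2v_0\pm\frac12v_1\Big)\ge1-\Big(\frac{1/4-s}{1-s}\Big)^2\ge\frac{15}{16}.
$$
The functions $p=\frac{\sqrt3}2\tilde v_0$ and $q=\frac12\tilde v_1$ are real-valued, with $\|p\|^2=3/4$ and $\|q\|^2=1/4$. Consider
$$
S=\tfrac12\Psi(p+q)+\tfrac12\Psi(p-q)+2\Psi(p).
$$
By \eqref{beck} and Lemma~\ref{lem:kappa},
$$
S\ge\frac{(15/16)^{1/3}+2(3/4)^{2/3}(0.9994)^{1/3}}{1.023^{1/3}}>\frac{0.9787+1.6506}{1.0077}>2.609 .
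$$
By H\"older's inequality with exponents $3/2$ and $3$, Lemma~\ref{lem:elem} and $\|r\|=1$,
$$
S\le\Big(\frac{9\sqrt3}4+\frac{1.26}4\Big)^{2/3}<4.2122^{2/3}<2.6083 .
$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs} for $k=2$]
Suppose that $\Ker L_+$ is larger than claimed. By Lemma~\ref{lem:odd} it contains a real radial function $v$ with $Q(v)=N$. Since $Kv=v/3$, we have $Q(v,\phi)=0$ and $b_2=1/3$. The right side of \eqref{circle} is then
$$
1+4b_3\cos\tau\sin^3\tau-(1-b_4)\sin^4\tau .
$$
As it cannot exceed $1$, we have $b_3=0$ and $b_4\le1$. This is \eqref{arc} with $s=0$, contrary to Lemma~\ref{lem:arc}.

Now suppose that $\phi_1\ne\phi_2$ are normalized ground states. Their sum and difference are nonzero and $Q$-orthogonal. We can therefore write
$$
\phi_{1,2}=v_0\cos\tau_0\pm v_1\sin\tau_0,\qquad 0<\tau_0<\pi/2,
$$
with real radial $v_0,v_1$ such that $Q(v_0)=Q(v_1)=N$ and $Q(v_0,v_1)=0$. The binary quartic form $(y_0^2+y_1^2)^2-\Phi(y_0v_0+y_1v_1)$ is nonnegative and vanishes on two distinct lines. Both zeros are double, so the form equals $C(y_1^2\cos^2\tau_0-y_0^2\sin^2\tau_0)^2$ with $C\ge0$. This is \eqref{arc} with $s=\sin^2\tau_0$.

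It remains to bound $s$. Since $\tilde\phi_j>0$ and $\|\tilde\phi_j\|=1$, H\"older's inequality gives $\Psi(\tilde\phi_j)^3\le(\int\tilde\phi_jr\,d\mu)^2$. By \eqref{beck}, $\int\tilde\phi_jr\,d\mu\ge\kappa^{-1/2}$. Hence
$$
\cos\tau_0=\tfrac12\|\tilde\phi_1+\tilde\phi_2\|\ge\kappa^{-1/2},
$$
that is, $s\le1-1/\kappa$. This again contradicts Lemma~\ref{lem:arc}.
\end{proof}

\subsection{Dispersion of arbitrary even order on the line}

\begin{proof}[Proof of Theorem~\ref{thm:gs} for $n=1$, $k\ge3$]
The nonnegative operator $K$ has the eigenvalues $1$ and $1/3$. If the second were not simple, we would have $\tr K\ge5/3$. We exclude this.

The operator $K$ is unitarily equivalent to $g(D)^{1/2}\phi^2g(D)^{1/2}$ on $L^2$. Its trace is therefore $M\int g\,d\mu$. By \eqref{mass} and \eqref{trial},
$$
\tr K=\frac{M}{2k\sin(\pi/2k)}\le\frac{((4k-1)B)^{1/2k}}{\|u\|_4^4}\cdot\frac{4k}{4k-1}\cdot\frac1{2k\sin(\pi/2k)}.
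$$
For $k=3,4,5$ the Gaussian trial function gives the bounds $1.51$, $1.56$ and $1.61$. For $k\ge6$ we take $u=\sin x/(\sqrt\pi\,x)$, which has $\|u\|_4^{-4}=3\pi/2$ and $B=1/(2k+1)$. Then
$$
\tr K\le\frac32\Big(\frac{4k-1}{2k+1}\Big)^{1/2k}\frac{4k}{4k-1}\cdot\frac{\pi/2k}{\sin(\pi/2k)} .
$$
For $k=6$ this is less than $1.661$. For $k\ge7$ we replace $(4k-1)/(2k+1)$ by $2$. The resulting bound decreases in $k$ and is less than $1.65$ at $k=7$. In all cases $\tr K<5/3$.
\end{proof}

\section{Existence of solitary wave solutions}\label{sec:ex}

We prove Theorem~\ref{thm:ex}. Substituting $u=\eu^{\iu\theta}U$ in \eqref{stat} moves the unknown phase into the forcing:
\begin{equation}\label{rot}
\Lambda U-|U|^2U+\iu\eps(F\eu^{-\iu\theta}-U)=0 .
\end{equation}
For small $\eps$ this equation has a unique small constant solution
$$
U_\infty=-\iu\eps F\eu^{-\iu\theta}+\mathcal O(\eps^2),
$$
which is real-analytic in $(\eps,\theta)$. The function $U=U_\infty+v$ solves \eqref{rot} if and only if
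$$
\cG(v):=\Lambda v-\mathcal N(v)-\iu\eps v=0,\qquad \mathcal N(v)=|U_\infty+v|^2(U_\infty+v)-|U_\infty|^2U_\infty .
$$
The map $\cG$ is real-analytic in $v\in H^{2k}$ and in $(\eps,\eta,c,\theta)$, with values in $L^2$.

At $(\eps,\eta,c)=0$ we have $\cG(\phi)=0$. The derivative $L_0=\cG'(\phi)$ acts as $L_+$ on real parts and as $L_-$ on imaginary parts. It is self-adjoint and Fredholm, and by Theorem~\ref{thm:gs} its kernel is
$$
Z=\Span\{\psi_0,\dots,\psi_n\},\qquad \psi_0=\iu\phi,\qquad\psi_j=\partial_j\phi\quad(j\ge1).
$$
For $(\eps,\eta,c,\theta)$ near $(0,0,0,\theta_0)$, the implicit function theorem gives a unique $v$ near $\phi$ with
$$
v-\phi\perp Z,\qquad \cG(v)\in Z .
$$
This $v$ depends analytically on the parameters, and $v=\phi$ when $(\eps,\eta,c)=0$. The functions $\iu v,\partial_1v,\dots,\partial_nv$ are close to the basis of $Z$. Hence $\cG(v)=0$ if and only if $\cG(v)$ is orthogonal to all of them.

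The operator $\Lambda$ has a real symbol, and $\mathcal N$ is the pointwise gradient of a real function of $v$. Therefore
$$
\langle\cG(v),\partial_jv\rangle=-\eps\langle\iu v,\partial_jv\rangle,\qquad
\langle\cG(v),\iu v\rangle=-\langle\mathcal N(v),\iu v\rangle-\eps\|v\|_2^2 .
$$
Moreover, $\langle\mathcal N(v),\iu v\rangle$ vanishes identically when $\eps=0$. It thus suffices to solve the analytic system
$$
R_0:=-\eps^{-1}\langle\mathcal N(v),\iu v\rangle-\|v\|_2^2=0,\qquad R_j:=\langle\iu v,\partial_jv\rangle=0\quad(1\le j\le n).
$$
The following lemma allows us to do so.

\begin{Lemma}\label{lem:red}
At $(\eps,\eta,c,\theta)=(0,0,0,\theta_0)$ the map $(R_0,\dots,R_n)$ vanishes, and its derivative with respect to $(\theta,c)$ is invertible.
\end{Lemma}

\begin{proof}
We have $\mathcal N(v)=|v|^2v+2|v|^2U_\infty+v^2\bar U_\infty+\mathcal O(\eps^2)$ in $L^2$. Integrating \eqref{NLS} gives $\int\phi^3dx=I$. Hence, at $(\eps,\eta,c)=0$,
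$$
R_0=FI\cos\theta-M,\qquad R_j=0 .
$$
These vanish at $\theta_0$. Also $\partial_\theta R_j=0$, and $\partial_\theta R_0=-FI\sin\theta_0\ne0$ because $F>F_*$.

Differentiating $\cG(v)\in Z$ with respect to $c_l$ gives $\partial_{c_l}v=-\iu L_-^{-1}\partial_l\phi$, where the inverse is taken on $\phi^\perp$. Thus
$$
\partial_{c_l}R_j=2\langle L_-^{-1}\partial_l\phi,\partial_j\phi\rangle .
$$
This matrix is positive definite by Theorem~\ref{thm:gs}(i). The Jacobian is block triangular with invertible diagonal blocks.
\end{proof}

A second application of the implicit function theorem determines $\theta$ and $c$ as analytic functions of $(\eps,\eta)$. We set $u_\infty=\eu^{\iu\theta}U_\infty$. If $p_\eta$ is even, the reflection $x\mapsto-x$ maps the solution with velocity $c$ to one with velocity $-c$, so $c=0$ by local uniqueness. This proves Theorem~\ref{thm:ex}. By elliptic regularity, $v\in H^s$ for all $s$.

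\section{Stability analysis}\label{sec:stab}

The operator $\cL:H^{2k}\to L^2$ in \eqref{lin} depends analytically on $(\eps,\eta)$ and equals $\cL_0=JL_0$ at the origin. It is a bounded perturbation of $-\iu\Lambda$, so it generates a $C_0$-group on $L^2$ and on $H^k$. This group conserves the quadratic form $\langle Lw,w\rangle$ on $H^k$.

From \eqref{rot} we obtain the identities
\begin{equation}\label{ids}
L\,\partial_jv=\iu\eps\,\partial_jv,\qquad L(\iu U)=\eps(F\eu^{-\iu\theta}-U).
\end{equation}
The first says that $\cL\partial_jv=\eps\partial_jv$. The second holds pointwise.

\subsection{Proof of Theorem~\ref{thm:spec}}

\subsubsection*{\bf Essential spectrum of $\cL$}
Replacing $U$ by $U_\infty$ changes $\cL$ by a relatively compact operator. Let $\Lambda_e$ and $\Lambda_o$ be the even and odd parts of the symbol of $\Lambda$. The spectrum of the constant coefficient operator consists of the numbers
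$$
-\iu\Big(\Lambda_o(\xi)\pm\sqrt{(\Lambda_e(\xi)-2|U_\infty|^2)^2-|U_\infty|^4}\Big),\qquad\xi\in\R^n .
$$
For small parameters we have $\Lambda_e-|\Lambda_o|\ge\frac34m$, so these numbers lie in $\{\iu y:y\in\R,\ |y|\ge1/2\}$. The complement of this set is connected and meets the resolvent set of $\cL$. The spectrum of $\cL$ in it therefore consists of isolated eigenvalues of finite multiplicity.

\subsubsection*{\bf Discrete spectrum of $\cL$}
We begin with the generalized kernel of $\cL_0$. Put
$$
\chi_0=\tfrac12\phi+\tfrac1{2k}\,x\cdot\nabla\phi,\qquad \chi_j=\iu L_-^{-1}\partial_j\phi\quad(j\ge1).
$$
The function $\sqrt\lambda\,\phi(\lambda^{1/2k}x)$ solves $(-\Delta)^ku+\lambda u=u^3$. Differentiating at $\lambda=1$ gives $L_+\chi_0=-\phi$. Hence $L_0\chi_j=\iu\psi_j$ and $\cL_0\chi_j=\psi_j$ for $0\le j\le n$.

The symmetric matrix $\Gamma_{jl}=\langle L_0\chi_j,\chi_l\rangle=\langle\iu\psi_j,\chi_l\rangle$ is block diagonal. Its first block is
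\begin{equation}\label{G00}
\Gamma_{00}=-\frac{2k-n}{4k}\,M<0,
\end{equation}
and the block with indices $j,l\ge1$ is positive definite. The range of $\cL_0$ is $(\iu Z)^\perp$, and it contains $Z$. Since $\Gamma$ is invertible, the range contains no nonzero combination of the $\chi_j$. So the generalized kernel is
$$
X_0=\Span\{\psi_j,\chi_j:0\le j\le n\},\qquad\dim X_0=2n+2 .
$$

Fix a small circle about the origin that separates $0$ from the rest of $\sigma(\cL_0)$. Let $\Pi$ be the Riesz projection of $\cL$ for this circle, and let $\Pi_0$ be that of $\cL_0$. Then $\Pi:L^2\to H^{2k}$ is analytic in $(\eps,\eta)$, and $X=\Ran\Pi$ has dimension $2n+2$. From $\cL^*=-J^{-1}\cL J$ we get $\Pi^*=J^{-1}\Pi J$, and so
$$
\Ker\Pi=(JX)^\perp .
$$
In particular the symplectic form $\langle J\cdot,\cdot\rangle$ is nondegenerate on $X$.

\begin{Lemma}\label{lem:coer}
There is $c_0>0$ such that $\langle Lw,w\rangle\ge c_0\|w\|_{H^k}^2$ for all small $(\eps,\eta)$ and all $w\in H^k\cap\Ker\Pi$.
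\end{Lemma}

\begin{proof}
First let $(\eps,\eta)=0$. By Theorem~\ref{thm:gs}, $L_0$ has exactly one negative eigenvalue, and $\langle L_0\chi_0,\chi_0\rangle<0$ by \eqref{G00}. The form of $L_0$ is therefore nonnegative on
$$
E=\{w\in H^k:\langle w,L_0\chi_0\rangle=0\}.
$$
If it vanishes at $w\in E$, then $L_0w$ annihilates $E$ by the Cauchy--Schwarz inequality. Since $L_0w$ also annihilates $\chi_0$, we get $w\in Z$.

Now $L_0\chi_0\in JX_0$, so $H^k\cap\Ker\Pi_0\subset E$. Also $Z\cap\Ker\Pi_0=\{0\}$. Thus the form is strictly positive on $H^k\cap\Ker\Pi_0$. It differs from $Q$ by a weakly continuous form, so it is coercive there.

For $w\in H^k\cap\Ker\Pi$ we have $\Pi_0w=(\Pi_0-\Pi)w$. Hence $\|\Pi_0w\|_{H^k}\le C(|\eps|+|\eta|)\|w\|_{H^k}$. The form of $L$ depends continuously on the parameters, and the claim follows.
\end{proof}

Since the form is conserved, Lemma~\ref{lem:coer} implies
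\begin{equation}\label{bdd}
\sup_{t\in\R}\|\eu^{t\cL}(1-\Pi)\|_{H^k\to H^k}<\infty .
\end{equation}
Consequently every eigenvalue of $\cL$ outside the circle is purely imaginary.

\subsubsection*{Eigenvalues near the origin}
It remains to study $A=\cL|_X$. This operator is Hamiltonian with respect to a nondegenerate symplectic form, so it is similar to $-A^T$ and its characteristic polynomial is even. For $\eps>0$ it has the $n$ independent eigenvectors $\partial_jv$ with eigenvalue $\eps$, by \eqref{ids}. Therefore
\begin{equation}\label{char}
\det(z-A)=(z^2-\eps^2)^n(z^2-\nu),\qquad \nu=\tfrac12\tr A^2-n\eps^2 .
\end{equation}
The last formula defines $\nu$ as a real-analytic function of $(\eps,\eta)$ near the origin.

\begin{Lemma}\label{lem:nu}
We have $\nu(0,\eta)=0$ and $\partial_\eps\nu(0,0)=-\frac{4k}{2k-n}\tan\theta_0$.
\end{Lemma}

\begin{proof}
For $\eps=0$ we have $U=v$. By \eqref{ids}, $A$ vanishes on the $(n+1)$-dimensional space spanned by $\iu v$ and the $\partial_jv$. The symplectic form also vanishes on this space, which therefore equals its own symplectic complement in $X$. The range of $A$ lies in that complement. Hence $A^2=0$ and $\nu(0,\eta)=0$.

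Now let $\eta=0$, and put $L_1=\partial_\eps L|_{\eps=0}$. The operator $A$ is similar to
$$
\tilde A=(\Pi_0\Pi|_{X_0})^{-1}\Pi_0\cL\Pi|_{X_0}.
$$
Differentiating $\Pi^2=\Pi$ gives $\Pi_0(\partial_\eps\Pi)\Pi_0=0$ at $\eps=0$, so that $\partial_\eps\tilde A=\Pi_0JL_1|_{X_0}$ there. Moreover,
$$
\cL_0\Pi_0w=\sum_{j,l=0}^n(\Gamma^{-1})_{jl}\langle w,\iu\psi_l\rangle\psi_j,
$$
as one checks on the $\psi_j$, on the $\chi_j$ and on $\Ker\Pi_0$. It follows that
$$
\partial_\eps\nu(0,0)=\tr\big(\cL_0\Pi_0JL_1|_{X_0}\big)=-\sum_{j,l=0}^n(\Gamma^{-1})_{jl}\langle L_1\psi_j,\psi_l\rangle .
$$
We test the first identity in \eqref{ids} against $\psi_l$ and the second against $\psi_0$, and differentiate at $\eps=0$. Since $L_0\psi_l=0$ for every $l$, we obtain
\begin{align*}
\langle L_1\psi_j,\psi_l\rangle&=\langle\iu\psi_j,\psi_l\rangle=0\qquad(j,l\ge1),\\
\langle L_1\psi_0,\psi_0\rangle&=\langle F\eu^{-\iu\theta_0}-\phi,\iu\phi\rangle=-FI\sin\theta_0 .
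\end{align*}
As $\Gamma$ is block diagonal, $\partial_\eps\nu(0,0)=FI\sin\theta_0/\Gamma_{00}$. The claim follows from \eqref{G00} and $FI\cos\theta_0=M$.
\end{proof}

Lemma~\ref{lem:nu} gives \eqref{nu}. In particular $\nu\notin\{0,\eps^2\}$ for small $\eps>0$. By \eqref{char}, the eigenvalues $\pm\sqrt\nu$ are simple, and $\pm\eps$ have algebraic multiplicity $n$. The eigenvalue $\eps$ is semisimple because it has $n$ independent eigenvectors. So is $-\eps$, because $A$ is similar to $-A^T$.

Recall that $\cos\theta_0>0$. If $\sin\theta_0<0$, then $\sqrt\nu-\eps>0$ is an eigenvalue of $\cL-\eps$. If $\sin\theta_0>0$, then $\pm\sqrt\nu$ are purely imaginary. This completes the proof of Theorem~\ref{thm:spec}.

\subsection{Proof of Theorem~\ref{thm:nl}}

Fix $(\eps,\eta)$ as in case (ii) of Theorem~\ref{thm:spec}. Constants may now depend on these parameters, and all norms are those of $H^k$.

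\subsubsection*{\bf Linear stability}
Let $P_0$ be the spectral projection of $\cL-\eps$ onto its kernel $\Span\{\partial_1v,\dots,\partial_nv\}$. The operator $A$ is diagonalizable, and its eigenvalues other than $\eps$ have nonpositive real part. Together with \eqref{bdd}, this gives
\begin{equation}\label{decay}
\|\eu^{t(\cL-\eps)}(1-P_0)\|\le C\eu^{-\eps t}\qquad\text{for }t\ge0 .
\end{equation}

\subsubsection*{\bf Nonlinear stability}
Write solutions of \eqref{LLEs} as $u_\infty+\eu^{\iu\theta}y(x-ct,t)$. Then $\iu y_t=\cG(y)$. The nonlinearity is a polynomial on the algebra $H^k$, so this equation generates a smooth local flow $S_t$ on $H^k$. The flow commutes with translations and has the equilibrium $v$, where its derivative is $\eu^{t(\cL-\eps)}$.

By \eqref{decay} we can choose $t_0>0$ with $\|\eu^{t_0(\cL-\eps)}(1-P_0)\|\le\frac12\eu^{-\gamma t_0}$. For small $w$, define $x_w\in\R^n$ by $P_0w=-x_w\cdot\nabla v$. Then $|x_w|\le C\|w\|$, and
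\begin{align*}
S_{t_0}(v+w)&=v+P_0w+\eu^{t_0(\cL-\eps)}(1-P_0)w+\mathcal O(\|w\|^2),\\
v(\cdot-x_w)&=v+P_0w+\mathcal O(\|w\|^2).
\end{align*}
Hence there is $\delta>0$ such that
$$
\|S_{t_0}(v+w)-v(\cdot-x_w)\|\le\eu^{-\gamma t_0}\|w\|\qquad\text{whenever }\|w\|<\delta .
$$
We start from $w=\eu^{-\iu\theta}w_0$ and iterate, translating back after each step. This produces points $x_j\in\R^n$ with
$$
\|S_{jt_0}(v+w)-v(\cdot-x_j)\|\le\eu^{-\gamma jt_0}\|w_0\|,\qquad|x_{j+1}-x_j|\le C\eu^{-\gamma jt_0}\|w_0\| .
$$
The solution is therefore global, and the $x_j$ converge to some $x_\infty$ at the same rate. For times between $jt_0$ and $(j+1)t_0$, the estimate follows from the Lipschitz continuity of $S_t$ near $v$, which is uniform for $0\le t\le t_0$. This proves Theorem~\ref{thm:nl}.

\end{document}
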